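\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dto}{\dashrightarrow}
\numberwithin{equation}{section}

\title{Rational images of punctual Hilbert schemes and symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the varieties $B$ of dimension less than $2k$ which are rationally dominated by the Hilbert scheme of $k$ points of a surface $S$. We prove that $B$ is rationally connected for every surface with $q(S)=0$, and that $B$ is unirational if $S$ is a $K3$ surface and $\dim B\le k$. The first result follows from a structure theorem for fibrations with non-uniruled base on the symmetric powers of an arbitrary projective variety.
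\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\bC$. For a smooth projective variety $X$, we write $q(X)=h^1(X,\cO_X)$ and $X^{(k)}=X^k/\fS_k$, where $k\ge1$. If $S$ is a surface, $S^{(k)}$ is birational to the Hilbert scheme $S^{[k]}$ of subschemes of length $k$.

A \emph{fibration} is a dominant rational map with irreducible general fiber. A variety is \emph{unirational} if it is rationally dominated by a projective space; it is then rationally connected. By convention, a point is unirational, is not uniruled, and has Kodaira dimension zero.

H.-Y. Lin proved in \cite[Theorem 1.1]{Lin} that if $S$ is a projective $K3$ surface, then every variety of dimension less than $2k$ dominated by $S^{[k]}$ is rationally connected. Our main result weakens the hypothesis of this theorem and, for $K3$ surfaces, strengthens its conclusion.

\begin{thm}\label{main}
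Let $S$ be a smooth projective surface and let $f:S^{[k]}\dto B$ be a dominant rational map to a projective variety, with $r:=2k-\dim B>0$.
\begin{enumerate}[(i)]
\item If $q(S)=0$, then $B$ is rationally connected.
\item If $S$ is a $K3$ surface and $\dim B\le k$, then $B$ is unirational.
\item If $S$ is a $K3$ surface and $\dim B>k$, then there is a dominant generically finite map $\bP^r\times S^{[k-r]}\dto B$.
\end{enumerate}
\end{thm}

Part (i) determines exactly the surfaces for which Lin's statement holds for all $k$. Indeed, if $0<q(S)<2k$, the image of the sum map $S^{[k]}\to\mathrm{Alb}(S)$ has dimension less than $2k$ and is not rationally connected.

Part (ii) is a classification: \emph{a variety of dimension at most $k$ is dominated by the Hilbert scheme of $k$ points of a $K3$ surface if and only if it is unirational}. The ``if'' direction holds because $S^{[k]}$ dominates $\bP^{2k}$. Amerik and Campana asked in \cite[\S5]{AC} whether the base of a non-trivial fibration on an irreducible symplectic manifold is rational. Even for fibrations, one cannot replace ``unirational'' by ``rational'' in (ii) (Remark~\ref{irrational}). We do not know whether $B$ is unirational when $k<\dim B<2k$.

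The earlier results in this direction concern varieties with trivial canonical class. The theorem of Koll\'ar and Larsen \cite{KL} on maps from Calabi--Yau varieties to non-uniruled varieties, together with \cite{GHS}, gives the conclusion of Lin's theorem for every projective irreducible symplectic manifold. Lazi\'c and Peternell \cite{LP} treat singular Calabi--Yau and irreducible symplectic varieties, and also ramified generically finite maps. These results do not apply to $S^{[k]}$ when $S$ has positive Kodaira dimension, and they do not yield unirationality.

We deduce (i) from the following statement, in which $X$ is arbitrary.

\begin{thm}\label{structure}
Let $X$ be a smooth projective variety and let $f:X^{(k)}\dto B$ be a fibration onto a projective variety which is not uniruled. Then there are fibrations $g:X\dto Z$ and $h:B\dto Z^{(k)}$ such that $g^{(k)}=h\circ f$ and the very general fiber of $h$ has Kodaira dimension zero. If $q(X)=0$, or if $B$ is of general type, then $h$ is birational.
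\end{thm}

The sum map $A^{(k)}\to A$ of an elliptic curve $A$, with $k\ge2$, shows that $h$ cannot always be birational.

\begin{cor}\label{regular}
Assume that $q(X)=0$. Up to birational equivalence, the fibrations of $X^{(k)}$ with non-uniruled base are exactly the maps $g^{(k)}$, where $g$ is a fibration of $X$ with non-uniruled base. Every projective variety of dimension less than $2k$ dominated by $X^{(k)}$ is rationally connected.
\end{cor}

Section~\ref{remarks} collects some facts on non-uniruled varieties and derives Corollary~\ref{regular} and Theorem~\ref{main}(i) from Theorem~\ref{structure}. The latter is proved in Section~\ref{proofstructure}. Section~\ref{unirat}, which is independent of the other two, proves Theorem~\ref{main}(ii) and (iii).

\section{Remarks on non-uniruled varieties}\label{remarks}

We will use three known results on a smooth projective variety $B$.
\begin{enumerate}[(a)]
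\item The base of the maximal rationally connected (MRC) fibration of $B$ is not uniruled \cite{GHS}.
\item $B$ is not uniruled if and only if $K_B$ is pseudo-effective, that is, $c_1(K_B)$ contains a closed positive current \cite{BDPP}.
\item If $K_B$ is numerically equivalent to an effective $\bQ$-divisor, then $\kappa(B)\ge0$ \cite{CKP}.
\end{enumerate}

As in \cite[\S2]{Lin}, (a) reduces rational connectedness to a statement on non-uniruled images.

\begin{proof}[Proof of Corollary~\ref{regular} and Theorem~\ref{main}(i), assuming Theorem~\ref{structure}]
A fibration of $X^{(k)}$ with non-uniruled base is birationally equivalent to some $g^{(k)}:X^{(k)}\dto Z^{(k)}$. The variety $Z$ is not uniruled, since otherwise $Z^{(k)}$ would be. Conversely, let $X\dto Z$ be a fibration with $Z$ not uniruled. As $q(X)=0$, the variety $Z$ is not a curve, and the symmetric powers of a non-uniruled variety of dimension $\ne1$ are not uniruled (see \cite{CCR}).

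Now let $X^{(k)}\dto B$ be dominant with $\dim B<2k$. We may assume that $B$ is smooth. Let $Q$ be the base of its MRC fibration, and let $Q'$ be a projective model of the algebraic closure of $\bC(Q)$ in $\bC(X^{(k)})$. Then $X^{(k)}\dto Q'$ is a fibration, and $Q'$ is not uniruled by (a). So $Q'$ is birational to some $Z^{(k)}$ with $\dim Z\ne1$. Since $k\dim Z=\dim Q<2k$, both $Z$ and $Q$ are points, and $B$ is rationally connected. Theorem~\ref{main}(i) is the case $X=S$.
\end{proof}

The next lemma is standard; compare \cite{KL} and \cite[Lemma 3.1]{Lin}.

\begin{lem}\label{almost}
Let $\phi:Y\dto B$ be a dominant map between smooth projective varieties, with $B$ not uniruled. Then $\phi$ restricts to a smooth projective morphism $Y^\circ\to B^\circ$ between dense Zariski open subsets.
\end{lem}

\begin{proof}
Let $I$ be the indeterminacy locus of $\phi$, and let $\pi:\tilde Y\to Y$ be a sequence of blow-ups with smooth centers such that $\tilde\phi=\phi\circ\pi$ is a morphism. The fibers of $\pi$ are rationally chain connected, and a very general point $b\in B$ lies on no rational curve. So if $\pi^{-1}(y)$ meets $\tilde\phi^{-1}(b)$, it is contracted to $b$, and $y\notin I$ by Zariski's main theorem. Hence the closed set $\tilde\phi(\pi^{-1}(I))$ is not all of $B$. Over its complement $\phi$ is a projective morphism, and we conclude by generic smoothness.
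\end{proof}

For a line bundle $N$ on $B$, we denote by $\phi^*N$ the unique extension to $Y$ of the pull-back of $N$ to $Y\setminus I$. Holomorphic and plurisubharmonic functions extend across $I$, which has codimension at least $2$. Therefore sections of $N$ pull back to sections of $\phi^*N$, and closed positive currents in $c_1(N)$ pull back to closed positive currents in $c_1(\phi^*N)$.

\section{Proof of Theorem~\ref{structure}}\label{proofstructure}

We may assume that $B$ is smooth. Write $Y=X^k=X\times W$ with $W=X^{k-1}$, let $p:Y\to X$ be the first projection, and let $\phi:Y\dto B$ be the $\fS_k$-invariant map induced by $f$. Put $r=\dim Y-\dim B$. If $r=0$, then $f$ is birational and we take $g=\mathrm{Id}$. So we assume that $r\ge1$.

Let $Y^\circ\xrightarrow{\psi}\hat B\to B^\circ$ be the Stein factorization of the morphism given by Lemma~\ref{almost}. The morphism $\psi$ is smooth and projective with connected fibers. We call these fibers the \emph{leaves}; they all have the same cohomology class in $Y$.

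\subsection{Construction of $g$ and $h$}

We identify two points of $X$ when they are joined by a chain of projections of leaves. This is the classical quotient construction of \cite{Cam} and \cite[IV.4]{Kol}. We recall it because we will need the space of chains.

Put $X^\circ=p(Y^\circ)$ and $R=Y^\circ\times_{\hat B}Y^\circ$, and define $s,t:R\to X^\circ$ by $s(y,y')=p(y)$ and $t(y,y')=p(y')$. Like $\psi$ and $p:Y^\circ\to X^\circ$, the maps $s$ and $t$ are smooth and surjective with irreducible fibers. Let
\[
R_m=\{(\rho_1,\dots,\rho_m)\in R^m : t(\rho_j)=s(\rho_{j+1})\text{ for }j<m\}.
\]
The end point maps $s_m=s(\rho_1)$ and $t_m=t(\rho_m)$ have the same three properties. In particular $R_m$ is smooth and irreducible. The closures $\Gamma_m\subset X\times X$ of the images of $(s_m,t_m)$ form an increasing sequence of irreducible varieties. We fix $m$ from which this sequence is constant, and put $\Gamma=\Gamma_m$.

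For general $x\in X$, the fiber $\Gamma_x\subset X$ is the closure of $t_m(s_m^{-1}(x))$, and also that of $t_{2m}(s_{2m}^{-1}(x))$. It is irreducible and contains $x$. For general $(x,x')\in\Gamma$, concatenation of chains gives $\Gamma_{x'}\subset\Gamma_x$, and equality holds as the dimensions agree. So $x\mapsto\Gamma_x$ defines a fibration $g:X\dto Z$ onto a subvariety of the Chow variety, whose general fibers are the $\Gamma_x$.

Since $\Gamma_1\subset\Gamma$, the map $g\circ p$ is constant on general leaves. Conversely, if $u\in\bC(X)$ and $u\circ p$ is constant on general leaves, then $u\circ s_m=u\circ t_m$, so $u$ is constant on the general $\Gamma_x$. Hence
\begin{equation}\label{field}
\bC(Z)=\{u\in\bC(X): u\circ p\text{ is algebraic over }\bC(B)\}.
\end{equation}
By symmetry, all elements of $\bC(Z^k)$ are algebraic over $\bC(B)$. As $\bC(B)$ is algebraically closed in $\bC(X^{(k)})$, it contains $\bC(Z^{(k)})$. Thus $g^{(k)}=h\circ f$ for a map $h:B\dto Z^{(k)}$, which is a fibration because $g^{(k)}$ is one.

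By \eqref{field}, the birational classes of $g$ and $h$ do not depend on the chosen models. After blowing up $X$ and $B$ and repeating the construction, we may therefore assume that \emph{$g$ and $h$ are morphisms}. Then $g\circ p$ is constant on every leaf and induces a morphism $\hat B\to Z$. For general $z\in Z$, the fibers $X_z$, $\hat B_z$ and $R_{m,z}$ are smooth, and
\begin{equation}\label{chains}
(s_m,t_m):R_{m,z}\to X_z\times X_z\quad\text{is dominant.}
\end{equation}

\subsection{A numerical condition}

Fix a K\"ahler form $\beta$ on $Y$ and a leaf $F$. If $\Theta$ is a closed $(1,1)$-current on $Y$ and $\nu$ is a smooth compactly supported form of top degree on $\hat B$, then
\begin{equation}\label{integral}
\int_Y\Theta\wedge\beta^{r-1}\wedge\psi^*\nu=\Big(\int_{\hat B}\nu\Big)\int_F[\Theta]\cup[\beta]^{r-1}.
\end{equation}
Indeed $\psi^*\nu$ extends by zero to a smooth closed form on $Y$, so we may replace $\Theta$ by a smooth representative and integrate along the leaves. The same formula holds with $X_z\times W$ and $\hat B_z$ in place of $Y$ and $\hat B$.

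For a line bundle $N$ on $B$, let $\lambda_N\in H^2(X,\bR)$ be the first Chern class of the restriction of $\phi^*N$ to $X\times\{w\}$. It does not depend on $w\in W$, and by symmetry the other factors of $X^k$ give the same class. Consider the condition
\begin{equation}\label{star}
\int_Fp^*\lambda_N\cup[\beta]^{r-1}=0.
\end{equation}
The following lemma is in the spirit of the reduction maps of \cite{Eckl,Leh}.

\begin{lem}\label{vanish}
Assume that $N$ satisfies \eqref{star}. Let $\bz=(z_1,\dots,z_k)\in Z^k$ be general and put $Y_\bz=X_{z_1}\times\dots\times X_{z_k}$. Then there is a dense Zariski open subset $U\subset Y_\bz$ on which every closed positive current in $c_1(\phi^*N|_{Y_\bz})$ vanishes.
\end{lem}

\begin{proof}
We begin with one factor. Let $z\in Z$ be general and let $T$ be a closed positive current on $X_z$ in the class $\lambda_N|_{X_z}$. By \eqref{integral} on $X_z\times W$ and by \eqref{star}, the positive measure $p^*T\wedge\beta^{r-1}\wedge\psi^*\nu$ vanishes for every $\nu\ge0$. So the trace of $p^*T$ along the leaves is zero. By positivity, the contraction of $p^*T$ with any vector field tangent to the leaves is zero. Since $p^*T$ is closed and the leaves are connected, the restriction of $p^*T$ to $\psi^{-1}(\hat B_z)$ is the pull-back of a current on $\hat B_z$.

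It follows that $s^*T=t^*T$ on $R_{1,z}$, hence $s_m^*T=t_m^*T$ on $R_{m,z}$. By \eqref{chains}, the locus where $(s_m,t_m)$ is a submersion maps onto a dense Zariski open set $V\subset X_z\times X_z$, and $\mathrm{pr}_1^*T=\mathrm{pr}_2^*T$ on $V$. The left side involves only differentials of the first factor, and the right side only those of the second. So both vanish. Thus $T=0$ on $U_z:=\mathrm{pr}_1(V)$, which does not depend on $T$.

Now let $U=U_{z_1}\times\dots\times U_{z_k}$, and let $\Theta$ be a closed positive current in $c_1(\phi^*N|_{Y_\bz})$. Fix $i$. For almost every value of the variables other than the $i$-th one, the local potentials of $\Theta$ are not identically $-\infty$ on the corresponding copy of $X_{z_i}$. They define there a closed positive current in $\lambda_N|_{X_{z_i}}$, so they are pluriharmonic on $U_{z_i}$. By Fubini's theorem, the $i$-th diagonal block of $\Theta$ vanishes on $U$. This holds for all $i$ and $\Theta$ is positive, so $\Theta|_U=0$.
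\end{proof}

\subsection{Two line bundles satisfying the condition}

\begin{lem}\label{ample}
If $q(X)=0$, every very ample line bundle $H$ on $B$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
As $H^1(X,\bR)=0$, the K\"unneth formula gives $c_1(\phi^*H)=\sum_ip_i^*\lambda_H$, where $p=p_1,\dots,p_k$ are the projections. The bundle $\phi^*H$ is trivial on $F$, so
\[
\sum_{i=1}^k\int_Fp_i^*\lambda_H\cup[\beta]^{r-1}=0.
\]
Restricting a nonzero section of $\phi^*H$ to a general $X\times\{w\}$, we see that $\lambda_H$ is the class of an effective divisor $D$, possibly zero. A general leaf is not contained in any $p_i^{-1}(D)$. So all the terms are nonnegative, and hence zero.
\end{proof}

When $q(X)>0$, the class $c_1(\phi^*H)$ can have mixed K\"unneth components and this argument fails. For the canonical bundle we use instead a theorem of Demailly. The form stated here is established at the end of \cite[\S2]{Dem}.

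\begin{thm}[Demailly]\label{demailly}
Let $M$ be a line bundle on a compact K\"ahler manifold $X$, let $T$ be a closed positive current in $c_1(M)$, and let $\eta\in H^0(X,\Omega^a_X\otimes M^{-1})$. Then $T\wedge\eta=0$.
\end{thm}

The point of the next proof is that a single current on $X$ can be tested against the forms coming from all the slices $X\times\{w\}$.

\begin{lem}\label{canonical}
For any $X$, the line bundle $K_B$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Put $L=\phi^*K_B$, $L_w=L|_{X\times\{w\}}$ and $d=\dim B$. By (b), $L$ is pseudo-effective, hence so is $L_w$ for almost all $w$. We fix a closed positive current $T$ on $X$ in the class $\lambda_{K_B}=c_1(L_w)$.

The pull-back of $d$-forms defines a nonzero section $\omega\in H^0(Y,\Omega_Y^d\otimes L^{-1})$. Write $\omega=\sum_j\omega_j$, where $\omega_j$ has degree $j$ along $X$ and degree $d-j$ along $W$. Let $a$ be the least index with $\omega_a\ne0$.

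Let $\xi=(\xi',\xi'')$ be a holomorphic vector field tangent to the leaves, defined on a product of coordinate balls $O'\times O''\subset Y^\circ$ with $O'\subset X$ and $O''\subset W$. Then $\iota_\xi\omega=0$. Taking the component of degree $a-1$ along $X$ gives $\iota_{\xi'}\omega_a=0$.

Let $w\in O''$ be such that $\omega_a$ is not identically zero on $X\times\{w\}$; almost every $w$ has this property. Put $v=\xi'(\cdot,w)$, a vector field on $O'$. Contracting $\omega_a$ with a suitable element of $\bigwedge^{d-a}T_wW$, we obtain a nonzero section of $\Omega_X^a\otimes L_w^{-1}$ on the whole of $X$. After dividing by the divisorial part $D$ of its zero scheme, we get
\[
\eta\in H^0\big(X,\Omega_X^a\otimes L_w(D)^{-1}\big),
\]
whose zero set has codimension at least $2$ and which satisfies $\iota_v\eta=0$ on $O'$.

Apply Theorem~\ref{demailly} to $T'=T+[D]$. It gives $T'\wedge\eta=0$, hence $(\iota_vT')\wedge\eta=0$ on $O'$. As $\iota_vT'$ has type $(0,1)$ and $\eta$ has type $(a,0)$, the current $\iota_vT'$ vanishes wherever $\eta\ne0$. A closed positive $(1,1)$-current has no mass on an analytic set of codimension at least $2$. So the measure $T'(v,\bar v)$ is zero on $O'$, and so is $T(v,\bar v)$ because $0\le T\le T'$.

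Since $T$ does not depend on $w$, Fubini's theorem gives $(p^*T)(\xi,\bar\xi)=0$ on $O'\times O''$. As $\xi$ was arbitrary, $p^*T\wedge\beta^{r-1}\wedge\psi^*\nu=0$ for every $\nu$. Now \eqref{star} follows from \eqref{integral}.
\end{proof}

\subsection{The fibers of $h$}

\begin{proof}[End of the proof of Theorem~\ref{structure}]
Let $\bz\in Z^k$ be very general and let $G$ be the fiber of $h$ over its image in $Z^{(k)}$. Then $G$ is smooth and connected, and $K_G=K_B|_G$ is pseudo-effective. The corresponding fiber of $g^{(k)}$ is the image of $Y_\bz$, so $\phi$ restricts to a dominant map $\phi_\bz:Y_\bz\dto G$. The indeterminacy locus of $\phi$ meets $Y_\bz$ in codimension at least $2$, so that $\phi^*N|_{Y_\bz}=\phi_\bz^*(N|_G)$ for every line bundle $N$ on $B$.

Suppose that $N$ satisfies \eqref{star}, and let $U$ be given by Lemma~\ref{vanish}. Shrink $U$ so that $\phi_\bz$ is a submersion on it. Then every closed positive current in $c_1(N|_G)$ vanishes on the dense Zariski open set $\phi_\bz(U)\subset G$. In particular
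\begin{equation}\label{sections}
h^0(G,N^{\otimes n}|_G)\le1\quad\text{for all }n\ge1,
\end{equation}
since a pencil of divisors would have a member meeting $\phi_\bz(U)$.

If $q(X)=0$, we can take $N$ very ample by Lemma~\ref{ample}. Then \eqref{sections} shows that $G$ is a point, so $h$ is birational.

In general we take $N=K_B$, using Lemma~\ref{canonical}. By \eqref{sections} we have $\kappa(G)\le0$. There is a closed positive current in $c_1(K_G)$, and it is supported on a proper algebraic subset. By the support theorem it equals $\sum c_j[D_j]$ for finitely many prime divisors $D_j$ and real numbers $c_j\ge0$. The nonnegative solutions $(c_j)$ of the equation $\sum c_j[D_j]=c_1(K_G)$ in $H^2(G,\bR)$ thus form a nonempty rational polyhedron, which has a rational point. By (c), we conclude that $\kappa(G)=0$.

Finally, if $B$ is of general type, then $K_G=K_B|_G$ is big, so $G$ is a point.
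\end{proof}

\section{Unirationality of images of $S^{[k]}$}\label{unirat}

Every projective $K3$ surface contains infinitely many rational curves, by the theorem of Chen, Gounelas and Liedtke \cite[Theorem A]{CGL}. In this section we prove Theorem~\ref{main}(ii) and (iii) for any \emph{smooth projective non-uniruled surface $S$ containing infinitely many rational curves}.

Lin's argument restricts the map to $C\times S^{k-1}$ for one ample rational curve $C$. We will use rational curves in several factors at once, and choose them through their tangent lines.

\subsection{Tangent lines to rational curves}

Let $\bP(T_S)$ be the threefold of pairs $(x,\ell)$ with $\ell$ a line in $T_xS$. The next lemma is not new in substance: the argument goes back to Bogomolov \cite{Bog}, and related density statements on $K3$ surfaces are studied in \cite{CL,CG}.

\begin{lem}\label{dense}
The set $\Lambda$ of pairs $(x,T_xC)$, where $C\subset S$ is a rational curve and $x$ is a smooth point of $C$, is Zariski dense in $\bP(T_S)$.
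\end{lem}

\begin{proof}
Otherwise, the tangent lifts of infinitely many rational curves lie on one irreducible surface $\Sigma\subset\bP(T_S)$. This surface dominates $S$. On the open set where $\Sigma\to S$ is \'etale, a point $(x,\ell)$ determines the line $\ell\subset T_xS\simeq T_{(x,\ell)}\Sigma$. This defines a foliation on a resolution $\Sigma'$ of $\Sigma$. All but finitely many of our lifts meet that open set, and they are invariant by the foliation.

By Jouanolou's theorem \cite{Jou}, a foliation on a projective surface with infinitely many invariant algebraic curves has a non-constant rational first integral. So after blowing up $\Sigma'$, the foliation is given by a morphism with connected fibers onto a curve, and infinitely many of our rational curves lie in fibers. Only finitely many fibers are singular, so some smooth fiber is rational. Hence $\Sigma'$ and $S$ are uniruled, a contradiction.
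\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii) and (iii)}

We may assume that $B$ is smooth. Let $\phi:S^k\dto B$ be the $\fS_k$-invariant map induced by $f$, and put $m=\min(r,k)$.

We will use Rado's theorem \cite{Rado} in the following form. If $E_1,\dots,E_m$ are subspaces of a finite-dimensional vector space with $\dim\sum_{i\in J}E_i\ge|J|$ for all $J\subset\{1,\dots,m\}$, then there are linearly independent vectors $e_i\in E_i$.

\begin{lem}\label{lines}
For general $x=(x_1,\dots,x_k)\in S^k$, there are lines $\ell_i\subset T_{x_i}S$, for $1\le i\le m$, such that $d\phi_x$ maps
\[
M=\ell_1\oplus\dots\oplus\ell_m\oplus T_{x_{m+1}}S\oplus\dots\oplus T_{x_k}S
\]
onto $T_{\phi(x)}B$.
\end{lem}

\begin{proof}
At a general point, $d\phi_x$ is surjective and its kernel $K$ has dimension $r$. Let $E_i\subset K^*$ be the image of $T^*_{x_i}S$, so that $E_1+\dots+E_k=K^*$. For general $x$, each of the numbers $\dim\sum_{i\in J}E_i$ takes its generic value. As $\phi$ is $\fS_k$-invariant, this value depends only on $|J|$; call it $e(|J|)$.

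Suppose that $e(j+1)=e(j)$ for some $j<k$. Then $E_i\subset E_1+\dots+E_j$ for \emph{every} $i>j$, so $e(j)=r$. The function $e$ is therefore strictly increasing until it reaches $r$, which gives $e(j)\ge\min(j,r)$.

By Rado's theorem there are covectors $\alpha_i\in T^*_{x_i}S$, for $1\le i\le m$, whose restrictions to $K$ are linearly independent. Put $\ell_i=\ker\alpha_i$. The map $(\alpha_1,\dots,\alpha_m):T_xS^k\to\bC^m$ has kernel $M$, and its restriction to $K$ is surjective. So $M+K=T_xS^k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) and (iii)]
Consider the points
\[
\big((x_1,\ell_1),\dots,(x_m,\ell_m),x_{m+1},\dots,x_k\big)\in\bP(T_S)^m\times S^{k-m}
\]
such that $\phi$ is defined at $x=(x_1,\dots,x_k)$ and $d\phi_x(M)=T_{\phi(x)}B$. They form a Zariski open set, which is nonempty by Lemma~\ref{lines}. By Lemma~\ref{dense} it meets $\Lambda^m\times S^{k-m}$. So there are rational curves $C_1,\dots,C_m\subset S$ such that the restriction of $\phi$ to
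\[
C_1\times\dots\times C_m\times S^{k-m}
\]
is a submersion at some smooth point, and is therefore dominant.

If $\dim B\le k$, then $m=k$ and $B$ is dominated by the rational variety $C_1\times\dots\times C_k$.

If $\dim B>k$, then $m=r$. The restriction is invariant under permutations of the last $k-r$ factors, so it induces a dominant map $\bP^r\times S^{[k-r]}\dto B$. Both sides have dimension $2k-r$, so this map is generically finite.
\end{proof}

\begin{rem}\label{irrational}
The variety $B$ in Theorem~\ref{main}(ii) need not be rational, even if $f$ is a fibration. By \cite{BCSS} there is a non-rational threefold $V$ such that $V\times\bP^3$ is rational, so there is a fibration $\bP^6\dto V$. For $k\ge4$, a general linear projection $S^{[k]}\dto\bP^6$ is a fibration by Bertini's theorem. The composition is a fibration $S^{[k]}\dto V$ with $\dim V\le k$.
\end{rem}

\begin{rem}
Two questions remain open. The first is whether $B$ is unirational when $S$ is a $K3$ surface and $k<\dim B<2k$. A unirational subvariety of $S^{[k]}$ is isotropic for the symplectic form, so it has dimension at most $k$. The range of Theorem~\ref{main}(ii) is thus exactly the one in which a parametrization of $B$ can factor through $f$. The second is whether, when $q(X)>0$, the very general fiber of $h$ in Theorem~\ref{structure} is birational to a finite quotient of an abelian variety. We have proved only that its Kodaira dimension is zero.
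\end{rem}

\end{document}
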